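\documentclass[pre,onecolumn,amssymb,amsmath,nobibnotes]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Extreme value statistics for branching run-and-tumble particles in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A colony of run-and-tumble particles cannot spread faster than a single particle runs. In one dimension and with two velocities, its front is known to stay at a bounded distance from this limit, both in the persistent phase and at the transition to the intermittent phase. We give a necessary and sufficient condition for this behaviour for an arbitrary bounded velocity distribution, and hence in every dimension. At the transition, for any distribution that varies regularly at the maximal speed, we find a single formula for the position of the front and prove that the centred maximum converges in law. Dimension three is critical: the lag of the front is bounded for $d\le2$, grows like $\ln\ln t$ for $d=3$ and like $\ln t$ for $d\ge4$, with explicit coefficients. For $d\ge 2$ we also obtain the exact asymptotic shape of the edge of the front whenever the lag is bounded.
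\end{abstract}

\maketitle

\section{Introduction}

Swimming bacteria are among the simplest forms of active matter. They travel along nearly straight runs separated by sudden reorientations, a motion modelled by the run-and-tumble particle (RTP) \cite{Berg,TC}. They also reproduce, and the territory invaded by a colony is measured by the rightmost position $x_{\max}(t)$ reached up to time $t$.

For branching Brownian motion the law of the maximum is a Fisher--KPP travelling front (TF), which has a logarithmic delay with coefficient $3/2$ and the form of a randomly shifted Gumbel law \cite{McKean,Bramson,LS}. The same holds for a large class of branching random walks \cite{Aidekon}. A bounded speed allows another regime, in which the front moves as fast as the particles themselves \cite{Horsthemke,BCN1,DM}. Lacroix-A-Chez-Toine and Miron \cite{LM} computed this front for branching RTPs with velocities $\pm v_0$. They found that it has a finite edge at $x=v_0t$ and no logarithmic delay, both in the ``persistent'' phase and at the transition to the ``intermittent'' phase. They also cautioned that some features of the persistent phase might be specific to the model.

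The solution of Ref.~\cite{LM} uses the fact that a particle can move at exactly the maximal speed along the direction of observation. In dimension $d\ge2$ this has probability zero. For a continuum of velocities, spreading speeds and travelling waves slower than the particles were obtained in Refs.~\cite{BCN2,BC}. A recent theory of travelling waves for branching processes with finitely many types \cite{LRSY} assumes that the speed is selected at a finite decay rate. These works do not describe fronts moving at the maximal speed.

In this article we treat such fronts for an arbitrary velocity distribution. We decide exactly when the finite edge exists, compute its shape, and locate the front when the edge is lost. To our knowledge these results are new in every dimension $d\ge2$.

Several of the ideas that we use have earlier counterparts. A bounded lag is an explosion of a branching process in which the lag serves as time. Explosion criteria for other reproduction laws are given in Refs.~\cite{Harris,ADGO,Komjathy,AKMS}. The closest results concern branching random walks with a critical atom at the end of their support \cite{Bramson78,DH}, where a $\ln\ln n$ correction occurs when the atom is isolated. Our normalisation of a population through its generating function follows Seneta \cite{Seneta} and Grey \cite{Grey}. Extremes dominated by one long step occur for a single RTP \cite{MLMS} and for branching random walks \cite{BHM}.

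Section~\ref{sec_mod} defines the model and Sec.~\ref{sec_res} states the results. In Sec.~\ref{sec_eq} we derive the equation for the front. The intermittent phase, the persistent phase and the transition are treated in Secs.~\ref{sec_int}, \ref{sec_per} and \ref{sec_tr}, and Sec.~\ref{sec_con} lists some open questions.

\section{Model}\label{sec_mod}

\subsection{Model and observables}

We set $v_0=1$ and write the velocity of a particle along the $x$ axis as $1-h$. We call $h\in[0,2]$ its \emph{deficit}. New deficits are drawn independently with cumulative distribution $\Phi$, and $\av{\cdot}$ is the corresponding average. We assume that $\Phi(h)>0$ for $h>0$, so that $1$ is the maximal speed, and that $\Phi(0)<1$.

The process starts with one particle at the origin, with a newly drawn deficit. Independently of the others, each particle
\begin{itemize}
\item[(i)] branches at rate $1$; the offspring inherits the deficit of its parent with probability $p$ and draws a new one otherwise;
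\item[(ii)] dies at rate $\delta\in[0,1)$;
\item[(iii)] tumbles at rate $\gamma>0$ and draws a new deficit.
\end{itemize}
The colony survives with probability $1-\delta$.

The model of Ref.~\cite{LM} is the case $p=0$ with $h\in\{0,2\}$ equally likely; its reversal rate is $\gamma/2$. For isotropic RTPs in dimension $d\ge2$, one has $h=1-\cos\theta$, with density proportional to $[h(2-h)]^{(d-3)/2}$. Then, as $h\to0$,
\be
\Phi(h)\sim Ah^a,\qquad a=\frac{d-1}{2},\qquad A=\frac{2^{a-1}\,\Gamma(d/2)}{\sqrt\pi\,\Gamma(a+1)} .\label{iso}
\ee

The \emph{lag} of a particle at position $x$ at time $t$ is $t-x$. It increases at rate $h$. Let $L(t)$ be the smallest lag among the particles alive at time $t$, with $L(t)=\infty$ if there are none. This function is non-decreasing, and $t-x_{\max}(t)=\inf_{s\le t}[t-s+L(s)]$. Whenever $L(t)\le t$ we therefore have
\be
L\big(t-L(t)\big)\le t-x_{\max}(t)\le L(t).\label{sandwich}
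\ee

\subsection{Phase transition}

We call a particle a \emph{founder} at the moment when it draws a deficit. A founder and those of its descendants that keep this deficit travel together and form a \emph{cluster}. The mean size of a cluster decays at rate $\mu$, and each member creates founders at rate $r_a$, where
\be
\mu=\gamma+\delta-p,\qquad r_a=\gamma+1-p .
\ee
The founders created by a cluster are its \emph{children}. The founders thus form a Galton--Watson tree. We write $|f|$, $T_f$ and $Y_f$ for the generation, birth time and lag of a founder $f$. The facts about clusters that we need are collected in App.~\ref{app}.

The phases are distinguished by the sign of
\be
r_s=\mu-r_a\Phi(0),
\ee
which is the decay rate of a population moving at the maximal speed. The intermittent phase is $r_s>0$, the persistent phase is $r_s<0$, and the transition is $r_s=0$. For the model of Ref.~\cite{LM} these are the phases defined there. For $d\ge2$ we have $\Phi(0)=0$ and $r_s=\gamma+\delta-p$, so that the persistent phase is due to inheritance.

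\section{Main results}\label{sec_res}

We state the results for $L(t)$. By Eq.~\eqref{sandwich} they hold equally for $t-x_{\max}(t)$. We call $\Phi$ \emph{regular of index} $a$ if $\Phi(0)=0$ and $\Phi(vh)/\Phi(h)\to v^a$ as $h\to0$, for every $v>0$. This covers Eq.~\eqref{iso}.

\subsection{Existence of an edge}

Define
\be
\chi(\ep)=\av{\frac1{\max(h,\ep)}},\qquad
\Lambda(\eta)=\frac1{r_a}\int_\eta^1\frac{dx}{x\,\chi(\sqrt x)},\qquad
\ell_{\rm p}(t)=\int_0^2\min\Big\{t,\ln\frac1{\Phi(h)}\Big\}\,dh .
\ee
For every distribution $\Phi$, the lag is almost surely bounded on survival if
\be
r_s<0\ \text{ and }\ \int_0^2\ln\frac1{\Phi(h)}\,dh<\infty,
\qquad\text{or}\qquad
r_s=0\ \text{ and }\ \Lambda(0)<\infty .\label{crit}
\ee
In all other cases $L(t)\to\infty$ almost surely. Under \eqref{crit} the TF is $\Prob[L(\infty)\le y]$ with $y=t-x$, and it has a finite edge. Both integrals converge when $\Phi(0)>0$, in agreement with Ref.~\cite{LM}.

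\subsection{Persistent phase}

Let $r_s=-r<0$. If the first integral in \eqref{crit} diverges, there are constants $0<c<C$ such that, almost surely on survival and for all large $t$,
\be
c\,\ell_{\rm p}(t)\le L(t)\le C\,\ell_{\rm p}(t).\label{growth}
\ee
If $\Phi$ is regular of index $a>0$, the lag is bounded and
\be
\Prob[L(\infty)\le y]\sim\frac rp\,\Phi\Big(\frac{r\,y}{a\ln(1/y)}\Big),\qquad y\to0 .\label{edge_p}
\ee
The edge thus exists in every dimension. For $d\ge2$, the jump found in Ref.~\cite{LM} is replaced by the law $[y/\ln(1/y)]^{(d-1)/2}$.

\subsection{At the transition}

Let $r_s=0$ and let $\Phi$ be regular of any index $a\ge0$. Set
\be
\eta_t=\frac{\Phi(1/t)}{p\,t},\qquad \ell(t)=\Lambda(\eta_t),\qquad \lambda=r_a\av{1/h}\in(0,\infty].
\ee
Our main result is that, conditionally on survival,
\be
L(t)-\ell(t)\ \longrightarrow\ X+G\qquad\text{in law as }t\to\infty .\label{main}
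\ee
Here $X$ is a finite random variable determined by the history of the colony. If $\lambda=\infty$, then $G=0$ and the convergence holds in probability. If $\lambda<\infty$, then $G$ is independent of $X$ and
\be
\Prob[G>z]=\exp\big[-\Gamma(1+a)\,\lambda^{-a}e^{\lambda z}\big].\label{gumbel}
\ee
The same average $\av{1/h}$ controls the singular velocity profiles of Ref.~\cite{BC}.

For isotropic RTPs, $\chi(\ep)$ is of order $\ep^{-1/2}$ when $d=2$ and equals $[1+\ln(2/\ep)]/2$ when $d=3$. When $d\ge4$ it equals $(d-2)/(d-3)-O(\ep^{a-1})$. Hence $x_{\max}(t)-m(t)$ converges in law on survival, where
\be
m(t)=\begin{cases}
t\,, & d\le2,\\[4pt]
\displaystyle t-\frac4{r_a}\ln\ln t\,, & d=3,\\[10pt]
\displaystyle t-\frac{(d+1)(d-3)}{2(d-2)\,r_a}\,\ln t\,, & d\ge4 .
\end{cases}\label{dims}
\ee

We also obtain the leading end of the front. If $\Lambda(0)=\infty$ and $F(z)=(1-\delta)\,\Prob[X+G\le z]$, then
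\be
\Lambda\big(F(z)\big)+z\ \text{ has a finite limit as } z\to-\infty .\label{tail}
\ee
Thus $\ln F(z)\sim-Ce^{-r_az/4}$ for $d=3$, and $F(z)\sim Ce^{\lambda z}$ for $d\ge4$. If instead $\Phi(h)\sim Ah^a$ with $0<a<1$, then as $y\to0$
\be
\Prob[L(\infty)\le y]\sim K\,y^{\frac{2a}{1-a}},\qquad
K=\frac1p\Big[a(1-a)^aA\,B_a\,r_a^{\frac{1+a}2}\Big]^{\frac2{1-a}},\qquad
B_a=\int_0^\infty\frac{I_{(a+1)/2}(z)}{I_{(a-1)/2}(z)}\,\frac{dz}{z^{1+a}},\label{edge_t}
\ee
where $I_\nu$ is the modified Bessel function. For $d=2$ this is $(r_a^3/p)(B_{1/2}/2\pi)^4\,y^2$.

In the derivations, $c$ and $C$ denote positive constants that may change from line to line.

\section{Backward equation and travelling front solution}\label{sec_eq}

\subsection{Backward equation}

Let $Z(y)$ be the number of founders with lag at most $y$. Almost surely,
\be
L(\infty)\le y\iff Z(y)=\infty .\label{expl}
\ee
Indeed, only finitely many founders are born before any given time. So if $Z(y)=\infty$, there are particles with lag at most $y$ at arbitrarily late times. Conversely, suppose that $Z(y)<\infty$. Each of the corresponding clusters eventually exceeds the lag $y$ if its deficit is positive. If its deficit is zero it must die out, since it would otherwise have infinitely many children at the same lag.

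Mark each founder independently with probability $\eta\in(0,1]$, and let
\be
q(y)=q^\eta(y)=1-\E\big[(1-\eta)^{Z(y)}\big]
\ee
be the probability that some marked founder has lag at most $y$. Let $q_h(y)$ be the same probability when the initial deficit is $h$ and the initial founder is unmarked. It makes sense for every $h\ge0$, and it is non-decreasing in $y$ and non-increasing in $h$.

Consider the first time interval $dt$. A death replaces $q_h$ by $0$ and a tumble replaces it by $q$. A branching replaces it by $2q_h-q_h^2$ with probability $p$, and by $q_h+q-qq_h$ otherwise. If nothing happens, $y$ is reduced by $h\,dt$. Hence
\be
h\,q_h'=\big[r_a-(1-p)q_h\big]q-\mu q_h-p\,q_h^2,\qquad q=\eta+(1-\eta)\av{q_h},\label{back}
\ee
with $q_h(0)=0$ for $h>0$. The square bracket lies between $\gamma$ and $r_a$. When $\Phi(0)=0$, the function $q$ is continuous on $[0,\infty)$ by dominated convergence. We write
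\be
J(y)=\int_0^yq(y')\,dy' .
\ee

\subsection{Travelling front solution}\label{sec_01}

As $\eta\downarrow0$, Eq.~\eqref{expl} shows that $q^\eta(y)$ decreases to
\be
q^0(y)=\Prob[L(\infty)\le y],
\ee
and the integrated form of Eq.~\eqref{back} passes to the limit. For $\eta=0$ the equation also has the zero solution. We therefore prove lower bounds for $\eta>0$, uniformly in $\eta$.

We shall use the following zero--one law. Let $b(t)\ge0$ be non-decreasing, and suppose that the event $\{L(t)\le b(t)+O(1)\}$ has positive probability. Then it holds almost surely on survival. Indeed, it occurs as soon as it occurs for the descendants of one founder. The next event of a living particle is a tumble with probability $\gamma/(1+\gamma+\delta)$. So the conditional probability of the event, given the past, stays bounded away from zero while the colony is alive, and L\'evy's zero--one law applies. In particular, the lag is bounded on survival if and only if $q^0\not\equiv0$.

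\subsection{Distributions with an atom at the maximal speed}

Let $\Phi(0)>0$. If $r_s<0$, the particles with zero lag form a supercritical birth and death process, so that $q^0(0)>0$.

If $r_s=0$, Eq.~\eqref{back} at $h=0$ gives
\be
r_a\big[q-\Phi(0)q_0\big]=(1-p)q_0q+pq_0^2\le Cq^2 .
\ee
Choose $h_1>0$ with $\Phi(h_1)<1$. For $h\ge h_1$ and $y\le1$, the inequality $hq_h'\ge\gamma q-Cq_h$ gives $q_h\ge cJ$. Therefore $q-\Phi(0)q_0\ge cJ$, and $J'\ge c\sqrt J$. For $\eta>0$ we have $J(y)>0$ when $y>0$, so $J\ge cy^2$ uniformly in $\eta$. Thus $q^0\not\equiv0$.

This proves \eqref{crit} for $r_s\le0$ in the presence of an atom, a case analogous to those of Refs.~\cite{DH,AKMS}. In Secs.~\ref{sec_per} and \ref{sec_tr} we assume $\Phi(0)=0$, so that $r_s=\mu$.

\section{Intermittent phase}\label{sec_int}

Let $r_s>0$. For small $\ep\in(0,\mu)$ and large $\Theta$,
\be
\E\sum_{|f|=1}e^{\ep T_f-\Theta Y_f}=\av{\frac{r_a}{\mu-\ep+\Theta h}}<1,
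\ee
because the average tends to $r_a\Phi(0)/(\mu-\ep)$ as $\Theta\to\infty$. The same sum over all generations then has a finite mean. Counting the particles alive at time $t$ cluster by cluster gives
\be
\Prob[L(t)\le y]\le e^{\Theta y}\,\E\sum_{f:\,T_f\le t}e^{-\Theta Y_f-\mu(t-T_f)}\le Ce^{\Theta y-\ep t}.
\ee
The lag therefore grows at least linearly, which proves the part of the criterion concerning $r_s>0$.

\section{Persistent phase}\label{sec_per}

\subsection{Growth of the lag}

Let $H(s)=\min\{h:\Phi(h)\ge e^{-s}\}$. This function is non-increasing and satisfies
\be
\Prob[h<H(s)]\le e^{-s}\le\Prob[h\le H(s)],\qquad \ell_{\rm p}(t)=\int_0^tH(s)\,ds .
\ee

\emph{Upper bound.} Call a cluster good if, for every $s\ge s_0$, it has at least $e^{2s}$ children by the age $3s/r$. For $s_0$ large, a cluster is good with positive probability, independently of its deficit (App.~\ref{app}).

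Put $s_k=2^ks_0$ and suppose that the initial cluster $f_0$ is good. Given a good cluster $f_k$, look among its children born by the age $3s_k/r$ for a good cluster $f_{k+1}$ with deficit at most $H(s_k)$. This fails with probability at most $\exp(-ce^{s_k})$. With positive probability it therefore never fails. In that case, for $s_{k-1}\le t<s_k$, the lag of $f_k$ at age $t$ bounds $L(t)$:
\be
L(t)\le\frac{6s_0}r+\frac3r\sum_{j=1}^{k-1}s_jH(s_{j-1})+tH(s_{k-1})\le C+C\ell_{\rm p}(t).
\ee
By the zero--one law, $L(t)\le C\ell_{\rm p}(t)+O(1)$ almost surely on survival.

\emph{Lower bound.} Suppose that $\ell_{\rm p}(\infty)=\infty$. Run the process with the lag in the role of time. A particle with deficit $h$ then branches, dies or tumbles at total rate $(1+\gamma+\delta)/h$. Let $y_n$ be the lag of the $n$-th event.

Before this event there are at most $n$ particles, and their deficits are among the first $n$ draws. By the Borel--Cantelli lemma, these draws are all at least $H(3\ln n)$ for large $n$. Hence
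\be
y_n-y_{n-1}\ge c\,E_n\,\frac{H(3\ln n)}{n},
\ee
where the $E_n$ are independent standard exponential variables. The strong law of large numbers for bounded weights gives $y_{n-1}\ge c\,\ell_{\rm p}(3\ln n)$ for large $n$. In particular $Z(y)<\infty$ for all $y$, and $L(t)\to\infty$.

For large $t$ choose $n$ with $y_{n-1}\le L(t)<y_n$, and put $u=3\ln n$. Then $L(t)\ge c\,\ell_{\rm p}(u)$. All ancestors of the leading particle had deficit at least $H(u)$, so also $L(t)\ge tH(u)$. Since $\ell_{\rm p}(t)\le\ell_{\rm p}(u)+tH(u)$, we obtain $L(t)\ge c\,\ell_{\rm p}(t)$. This proves Eq.~\eqref{growth} and the criterion for $r_s<0$.

\subsection{Asymptotic behaviour near the edge}

Let $\Phi$ be regular of index $a>0$, so that $\Phi(h)=h^{a+o(1)}$. Set $q_*=r/p<1$ and $h_y=ry/[a\ln(1/y)]$. Equation \eqref{back} gives
\be
\gamma q+p\,q_h(q_*-q_h)\ \le\ hq_h'\ \le\ r_aq+p\,q_h(q_*-q_h).\label{logistic}
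\ee

\emph{Upper bound.} Take $\eta=0$, so that $q(y)\to0$ as $y\to0$. Since $q_h'\ge0$, we have $q_h\le q_*+o(1)$ uniformly in $h$. Dropping the quadratic term in \eqref{logistic} also gives $q_h(y)\le(r_a/r)(e^{ry/h}-1)q(y)$. We use the first bound for $h\le(1+\ep)h_y$ and the second otherwise. The average of $e^{ry/h}-1$ over the second range is at most
\be
y^{-a/(1+\ep)}\,\Phi(y)+C\av{\min(1,y/h)}=o(1).
\ee
Therefore $q^0(y)\le[q_*+o(1)]\,\Phi\big((1+\ep)h_y\big)$.

\emph{Lower bound.} Take $\eta>0$ and $y_0>0$. For $y\ge y_0$ we have $hq_h'\ge\gamma q(y_0)$ as long as $q_h\le q_*$. Since $\gamma<p\le1$, this gives $q_h(y_0+h)\ge\gamma q_*q(y_0)$. Comparison with the logistic equation then yields
\be
q_h(y)\ge q_*\Big[1+\frac{e^{r}\,e^{-r(y-y_0)/h}}{\gamma\,q(y_0)}\Big]^{-1},\qquad y\ge y_0+h.
\ee
Fix a small $\ep>0$, take $y_0=\ep y$, and suppose that $q(y_0)\ge y_0^{a+\ep}$. For $h\le\frac{a(1-2\ep)}{a+\ep}h_y$, the fraction in the bracket is at most a constant times a positive power of $y$. Consequently, uniformly in $\eta$,
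\be
q(y)\ge[q_*-o(1)]\,\Phi\Big(\frac{a(1-2\ep)}{a+\ep}\,h_y\Big).\label{low_p}
\ee
The right-hand side exceeds $y^{a+\ep}$ for $y\le y_\ep$, where $y_\ep$ does not depend on $\eta$. So the inequality $q(y)\ge y^{a+\ep}$ propagates from $\ep y$ to $y$. It holds near $y=0$ because $q\ge\eta$, and hence it holds on all of $(0,y_\ep]$. Equation \eqref{low_p} is therefore valid without any assumption on $q(y_0)$. Letting $\eta$, then $y$, then $\ep$ tend to zero proves Eq.~\eqref{edge_p}.

\section{Transition}\label{sec_tr}

We now have $\mu=0$ and $p=\gamma+\delta>0$. We first analyse Eq.~\eqref{back}, which gives the criterion and the growth of $Z(y)$. We then show that $L(t)$ is set by the first clusters that live for a time $t$ with a deficit of order $1/t$.

\subsection{Existence of the edge}

From Eq.~\eqref{back} and $q_h'\ge0$ we get
\be
q_h\le\min\Big(\frac{r_aJ}h,\sqrt{\frac{r_aq}p}\Big).\label{up}
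\ee
Inserting the first of these bounds into the non-linear terms and integrating gives
\be
q_h\ge\frac{r_aJ}h\Big[1-\frac{p\,r_a}{h^2J}\int_0^yJ^2\,dy'-\frac J{2h}\Big].\label{low}
\ee

Let $\eta>0$, and introduce $k=J'/J$ and $\tilde\chi(\ep)=\av{1/(h+\ep)}$. Note that $\chi/2\le\tilde\chi\le\chi$. We claim that, as long as $J\le J_0=1/36$,
\be
\frac{r_a}3\ \le\ r_a\tilde\chi\big(6\sqrt J\big)\ \le\ \frac{\av{q_h}}J\ \le\ k\ \le\ \frac\eta J+r_a\,\chi\Big(\sqrt{p\,r_aJ/k}\Big).\label{rate}
\ee
The last inequality is the average of Eq.~\eqref{up}, and only the second needs an argument.

Suppose that $k\ge r_a/4$ on $(0,y]$. Then $\int_0^yJ^2\le2J^2/r_a$, and the bracket in Eq.~\eqref{low} is at least $1-4J/h^2$ for $h\le4$. With $\ep=\sqrt{8J}$, monotonicity in $h$ gives
\be
q_h\ge q_{h+\ep}\ge\frac{r_aJ}{h+\ep}\Big[1-\frac{\ep^2}{2(h+\ep)^2}\Big]\ge\frac{r_aJ}{h+2\ep}.
\ee
This proves Eq.~\eqref{rate} at $y$, and in particular $k(y)\ge r_a/3$. Since $k$ is continuous and $k(0^+)=\infty$, it cannot reach $r_a/4$ while $J\le J_0$. The claim follows.

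If $\Lambda(0)<\infty$, Eq.~\eqref{rate} shows that $J$ reaches $J_0$ before the lag $\int_0^{J_0}dJ/[r_aJ\tilde\chi(6\sqrt J)]$. This is finite and independent of $\eta$, so $q^0\not\equiv0$.

Conversely, take $\eta=0$. The bound $q_h\le\min(1,r_aJ/h)$ gives $J'\le r_aJ\,\chi(r_aJ)$. If $\Lambda(0)=\infty$, then $\int_0dx/[x\chi(x)]=\infty$, and $J$ cannot leave zero. This completes the proof of the criterion \eqref{crit}.

\subsection{Asymptotic behaviour near the edge}

Let $\Phi(h)\sim Ah^a$ with $0<a<1$, so that $\chi(\ep)$ is of order $\ep^{a-1}$. Put $b=2a/(1-a)$.

For $\eta=0$, Eq.~\eqref{up} and $J\le yq$ give $q\le Cyq\,(y\sqrt q)^{a-1}$, that is, $q^0\le Cy^b$. For $\eta>0$ and $y\le1$, we use $\int_0^yJ^2\le yJ^2$ and $J\le y$ in Eq.~\eqref{low}. The bracket is then at least $1/2$ for $h\ge C\sqrt{yJ}$. By monotonicity in $h$,
\be
J'\ge\tfrac12r_aJ\,\chi\big(C\sqrt{yJ}\big)\ge cJ\,(yJ)^{(a-1)/2}.
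\ee
Integration gives $J\ge cy^{b+1}$, and so $q\ge J/y\ge cy^b$. Thus the lower and upper limits $K_-$ and $K_+$ of $q^0(y)/y^b$ as $y\to0$ are positive and finite.

For $\kappa>0$, the solution of $hR_h'=r_a\kappa y^b-pR_h^2$ with $R_h(0)=0$ is
\be
R_h(y)=\sqrt{\frac{r_a\kappa}p}\;y^{b/2}\,{\cal R}(z),\qquad z=\frac{(1-a)\sqrt{p\,r_a\kappa}\;y^{1/(1-a)}}{h}.
\ee
Here ${\cal R}=I_{(a+1)/2}/I_{(a-1)/2}$ solves ${\cal R}'+a{\cal R}/z=1-{\cal R}^2$ and satisfies $0\le{\cal R}\le\min(1,z)$. Averaging over $h$ and changing variables to $z$, we find as $y\to0$
\be
\av{R_h(y)}\sim K^{\frac{1-a}2}\,\kappa^{\frac{1+a}2}\,y^b,
\ee
with $K$ as in Eq.~\eqref{edge_t}.

If $\kappa>K_+$, comparison with Eq.~\eqref{back} gives $q_h\le R_h$ for all $h$ and all small $y$. If $\kappa<K_-$ it gives $q_h\ge R_h$, because $q_h\to0$ uniformly in $h$ by Eq.~\eqref{up}. Letting $\kappa\to K_\pm$ yields $K_+\le K\le K_-$, which is Eq.~\eqref{edge_t}.

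\subsection{Solution in the absence of an edge}

If $\Lambda(0)<\infty$, then $\lambda=\infty$, both $L(t)$ and $\ell(t)$ converge, and Eq.~\eqref{main} follows. From now on we assume $\Lambda(0)=\infty$.

Put $u=\ln(1/J)$ and $\varphi(u)=1/[r_a\chi(e^{-u/2})]$, so that $\Lambda(J)=\int_0^u\varphi$. The function $\varphi$ decreases to $1/\lambda$. Hence, for fixed $\beta>0$,
\be
\Lambda(\eta)-\Lambda(\beta\eta)\to\lambda^{-1}\ln\beta,\qquad\eta\to0 .\label{shift}
\ee
Here and below, terms of the form $\lambda^{-1}\ln(\cdot)$ are zero when $\lambda=\infty$.

Since $dy=-du/k$, we compare $1/k$ with $\varphi$. We claim that
\be
\big|1/k-\varphi(u)\big|\le\psi(u)+C\eta/J\qquad\text{for }6\eta/r_a\le J\le J_0,\label{error}
\ee
where $\psi$ is integrable and does not depend on $\eta$.

For the upper bound, Eq.~\eqref{rate} with $\ep=6\sqrt J$ gives
\be
\frac1k-\varphi(u)\le\frac1{r_a}\Big[\frac1{\tilde\chi(\ep)}-\frac1{\chi(\ep)}\Big]+\big[\varphi(u-\ln36)-\varphi(u)\big].
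\ee
We have $\chi-\tilde\chi\le\av{2\ep/(h+\ep)^2}=-2\ep\tilde\chi'$. The first bracket is thus at most $2\ep\,(1/\tilde\chi)'$, which is integrable against $|du|=2\,d\ep/\ep$. The second bracket is integrable because $\varphi$ is bounded and monotone.

For the lower bound, put $k_1=k-\eta/J\ge k/2$. Then $1/k_1-1/k\le C\eta/J$, and Eq.~\eqref{rate} gives $k_1\le r_a\chi(\sqrt{c_1J/k_1})$ with $c_1=pr_a/2$. The function $v\mapsto v\,\chi(\sqrt{c_1Jv})$ is increasing. So every $v>1/k_1$ satisfies $\varphi(u-\ln(c_1v))\le v$, and
\be
\varphi(u)-\frac1{k_1}\le\int_0^{\varphi(0)}{\bf 1}\big\{\varphi\big(u-\ln(c_1v)\big)\le v<\varphi(u)\big\}\,dv .
\ee
For fixed $v$, the indicator is non-zero only for $u$ in an interval of length at most $|\ln(c_1v)|$. The right-hand side is therefore integrable in $u$, and Eq.~\eqref{error} is proved.

It remains to treat the initial stage. Let $\beta\ge6/r_a$. The lag at which $J=\beta\eta$ is at most $\beta$, since $J'\ge\eta$. By Eqs.~\eqref{up} and \eqref{rate}, $\av{q_h}/J\to\lambda$ uniformly during this stage as $\eta\to0$. This lag therefore tends to $\lambda^{-1}\ln(1+\lambda\beta)$. We integrate Eq.~\eqref{error} from that point on and use Eq.~\eqref{shift}. This gives
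\be
y=\Lambda(\eta)-\Lambda(J)+\lambda^{-1}\ln\lambda+{\rm error}\qquad\text{for }6\eta/r_a\le J\le J_0 .\label{flowJ}
\ee
The error is uniformly bounded. Since $\beta$ can be taken arbitrarily large, it tends to zero when first $\eta\to0$ and then $J\to0$.

We draw two consequences. First, $\Lambda(x)\le\varphi(0)\ln(1/x)$ for $x\le1$, and $q(y)\le J(y+1)$. Since $q$ vanishes for $y<0$, the bounded error gives
\be
q^\eta\big(\Lambda(\eta)+z\big)\le Ce^{cz}\qquad\text{for all }\eta\in(0,1]\text{ and all }z.\label{unif}
\ee
Second, when first $\eta\to0$ and then $z\to-\infty$,
\be
\Lambda\Big(q^\eta\big(\Lambda(\eta)+z\big)\Big)=-z+o(1).\label{flow}
\ee
For $\lambda<\infty$ this follows from Eqs.~\eqref{flowJ} and \eqref{shift}, because $q/J\to\lambda$. For $\lambda=\infty$ we use instead $J(y)\le q(y)\le J(y+\ep)/\ep$, which holds for small $J$ and any fixed $\ep>0$.

\subsection{Lag of the $n$-th founder}

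Reveal the clusters one at a time, always choosing the unexplored founder with the smallest lag. Each cluster has finitely many children, so this is well defined. The revealed clusters are independent and identically distributed; on extinction we continue the list with independent copies. Let $Y_{(n)}$ be the lag of the $n$-th founder, so that $Y_{(n)}\le y$ exactly when $Z(y)\ge n$.

We show that, on survival,
\be
\xi_n=Y_{(n)}-\Lambda(1/n)\ \to\ X\qquad\text{in probability},\label{X}
\ee
for some finite random variable $X$.

The function $\Lambda$ is a decreasing bijection from $(0,\infty)$ to the real line. Let $g(z)=\Lambda^{-1}(-z)$. By Eq.~\eqref{shift}, $g(z+\ep)/g(z)\to e^{\lambda\ep}$ as $z\to-\infty$. Set
\be
\Sigma_j(z)=\sum_{|f|=j}g(z-Y_f),\qquad W_n(z)=\frac1nZ\big(\Lambda(1/n)+z\big).
\ee
Then $\xi_n\le z$ if and only if $W_n(z)\ge1$. When generation $j$ is not empty, define $X_j$ by $\Sigma_j(X_j)=1$.

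Let ${\cal F}_j$ be the history of the clusters of generations less than $j$. Take $\beta>0$ and $1-\eta=e^{-\beta/n}$. The branching property gives, as $n\to\infty$,
\be
\E\big[e^{-\beta W_n(z)}\,\big|\,{\cal F}_j\big]=\prod_{|f|=j}\Big[1-q^\eta\big(\Lambda(1/n)+z-Y_f\big)\Big]+o(1).\label{prod}
\ee

We first check that $\xi_n$ is tight on survival. Its lower tail is controlled by Eq.~\eqref{unif}. For its upper tail, take $\beta=1$. By Eq.~\eqref{flow}, each factor in Eq.~\eqref{prod} is eventually at most $1-c$ once $z\ge\max_{|f|=j}Y_f$. The number of factors tends to infinity with $j$ on survival, which gives tightness.

Since $Z(y)<\infty$ for every $y$, we have $\min_{|f|=j}Y_f\to\infty$. Equation \eqref{flow} thus applies to every factor in Eq.~\eqref{prod}. When first $n\to\infty$ and then $j\to\infty$,
\be
\E\big[e^{-\beta W_n(z)}\,\big|\,{\cal F}_j\big]=\exp\Big[-\Sigma_j\big(z+\lambda^{-1}\ln\beta+o(1)\big)\Big]+o(1).
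\ee
If $\lambda=\infty$, this tends to $1$ on the event $X_j>z+\ep$ and to $0$ on the event $X_j<z-\ep$. If $\lambda<\infty$, it equals $e^{-\beta\Sigma_j(z)}+o(1)$, and the choices $\beta=1,2$ show that $e^{-W_n(z)}-e^{-\Sigma_j(z)}\to0$ in mean square.

In both cases, with probability tending to one, $X_j>z+\ep$ implies $\xi_n>z$ and $X_j<z-\ep$ implies $\xi_n\le z$. We apply this on a finite grid of mesh $\ep$ and use tightness. It follows that $|\xi_n-X_j|\le2\ep$ with probability tending to one on survival. So $\xi_n$ is a Cauchy sequence in probability, which proves Eq.~\eqref{X}.

The same exploration gives a bound that we use repeatedly. Consider any property of the family descending from a founder, and suppose that it has probability at most $\eta\le1$. The family of the $n$-th founder is independent of the event $Y_{(n)}\le y$. Therefore
\be
\Prob[\text{some founder with lag}\le y\text{ has the property}]\le\eta\,\E\min\big(Z(y),1/\eta\big)+\Prob[Z(y)>1/\eta]\le4q^\eta(y).\label{union}
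\ee

\subsection{Position of the front: upper bound on the lag}

From now on $\Phi$ is regular of index $a$. We have $\chi(\ep)=\int_\ep^\infty\Phi(h)h^{-2}dh$, so $\Lambda(0)=\infty$ forces $a\ge1$. By Karamata's theorem $\chi$ is then slowly varying. Potter's bounds \cite{BGT} give, for all $v\ge1$, $h>0$, $\ep\le1$ and $\alpha>0$,
\be
\Phi(vh)\le Cv^{a+1}\Phi(h),\qquad\chi(\ep/v)\le C_\alpha v^\alpha\chi(\ep).\label{potter}
\ee

Let $h_n$ and $\tau_n$ be the deficit and lifetime of the $n$-th cluster. Since $L$ is non-decreasing, for any $M>0$
\be
L(t)\le L_M(t)=\min\big\{Y_{(n)}+th_n:\ \tau_n\ge t,\ th_n\le M\big\}.\label{LM}
\ee
A cluster has $\tau_n\ge t$ and $th_n\le v$ with probability $\Phi(v/t)/(1+pt)\sim v^a\eta_t$. The points $(n\eta_t,th_n)$ with $\tau_n\ge t$ thus converge to a Poisson process of points $(w,v)$ with intensity $dw\,d(v^a)$. This limit is independent of $X$ and of survival, because both can be approximated by functions of finitely many clusters.

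By Eqs.~\eqref{X} and \eqref{shift}, $Y_{(n)}-\ell(t)\to X+\lambda^{-1}\ln w$ in probability when $n\eta_t\to w$. By monotonicity this holds locally uniformly in $w>0$.

If $\lambda=\infty$, we take $M$ arbitrarily small and obtain
\be
L(t)-\ell(t)\le X+o(1)\qquad\text{in probability}.\label{upper_inf}
\ee
If $\lambda<\infty$, minimising $\lambda^{-1}\ln w+v$ over the Poisson points gives
\be
L_M(t)-\ell(t)\to X+G_M\ \text{ in law},\qquad\Prob[G_M>z]=\exp\Big[-\int_0^Me^{\lambda(z-v)}\,d(v^a)\Big].\label{GM}
\ee
As $M\to\infty$, the law of $G_M$ tends to that in Eq.~\eqref{gumbel}.

\subsection{Position of the front: lower bound on the lag}

We must show that a succession of shorter runs does no better. Write $Q(s,y)=\Prob[L(s)\le y]$ and $\chi_t=\chi(1/t)$. Let $\Theta=\lceil C\chi_t^2\rceil$, with $C$ so large that Eq.~\eqref{potter} gives
\be
r_a\av{\int_0^te^{-\Theta hs}\,ds}\le\frac{r_a}\Theta\,\chi\Big(\frac1{\Theta t}\Big)\le\frac12 .
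\ee

\emph{A bound for small lags.} Let $s\le t$ and $\sigma=\ep_0s$, with $\ep_0\in(0,1)$. A line of descent either stays in the initial cluster up to time $\sigma$ or leaves it through a child born earlier. Hence
\be
Q(s,y)\le\frac{\Phi(y/\sigma)}{p\sigma}+r_a\av{\int_0^\sigma Q(s-\sigma,y-hs')\,ds'}.
\ee
The function $U(s)=\sup_{y\ge0}e^{-\Theta y}Q(s,y)$ thus satisfies $U(s)\le C\eta_s+\frac12U((1-\ep_0)s)$. Fix $\ep_0$ so small that $\eta_{(1-\ep_0)s}\le\frac32\eta_s$ for large $s$. For bounded $s$ we have $U(s)\le1\le C\eta_s$. Induction then gives, with $C$ independent of $t$,
\be
Q(s,y)\le Ce^{\Theta y}\,\eta_s,\qquad s\le t.\label{local}
\ee

\emph{Clusters founded at small lags.} Fix $z$ and $\ep\in(0,1]$, and put $y=\ell(t)+z$. For $j\ge1$, let window $j$ be the interval of lags $(y-j/\Theta,\,y-(j-1)/\Theta]$. Set $s_j=\ep t/(4j^2)$, so that $\sum_j2s_j<\ep t$.

Suppose that $L(t)\le y$, and consider the ancestral line of the leading particle. If it spends a time at least $2s_j$ in clusters founded in window $j$, then one of the following holds.
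\begin{itemize}
\item[(a)] Its first founder in that window has a descendant alive a time $s_j$ later, with additional lag at most $1/\Theta$.
\item[(b)] Its last founder in that window starts a cluster with lifetime at least $s_j$ and deficit at most $j/s_j$.
\end{itemize}
For an integer $i\ge1$, call any founder $i$-\emph{fast} if it has property (a) or (b) for some $j\le i\Theta$. By Eqs.~\eqref{local} and \eqref{potter}, this has probability at most
\be
\eta^{(i)}=\min\big\{1,\ C_\ep(i\Theta)^{3a+6}\,\eta_t\big\}.
\ee
Put $V=\eta^{(i)}/\eta_t$. Since $\chi_t\ge t\Phi(1/t)=pt^2\eta_t$, we have $\sqrt{\eta^{(i)}}\le C\sqrt{V\chi_t}/t$. Equation \eqref{potter} with small $\alpha$ then gives
\be
\ell(t)-\Lambda\big(\eta^{(i)}\big)\le\frac{\ln V}{r_a\,\chi\big(\sqrt{\eta^{(i)}}\big)}\le\frac{C(V\chi_t)^{\alpha}}{\chi_t}\le C_\ep\sqrt{\frac i{\chi_t}} .\label{loss}
\ee

The windows with $(i-1)\Theta<j\le i\Theta$ contain only lags at most $y-i+1$. By Eqs.~\eqref{union}, \eqref{unif} and \eqref{loss}, an $i$-fast founder with such a lag exists with probability at most $C\exp[c(z-i+C_\ep\sqrt i)]$. We sum this over $i>M$, for an integer $M$. Outside an event whose probability $\omega_M$ tends to zero as $M\to\infty$, uniformly for large $t$, we conclude that
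\be
\text{the line spends less than }2s_j\text{ in clusters founded in window }j,\text{ for all }j>M\Theta.\label{quota}
\ee

\emph{The case $\lambda=\infty$.} Take $\ep=1$. The line has total duration $t$, so it spends at least $2s_j$ in some window $j$. Under \eqref{quota}, some $M$-fast founder then has lag at most $y$.

Let $\beta>0$ and $n=\lfloor\beta/\eta^{(M)}\rfloor$. With probability at least $1-\beta$, none of the first $n$ founders is $M$-fast, and then $Y_{(n)}\le y$. Since $\chi_t\to\infty$, Eqs.~\eqref{loss} and \eqref{shift} give $\Lambda(1/n)=\ell(t)+o(1)$. We use Eq.~\eqref{X} and let $\beta\to0$ and $M\to\infty$. This shows that
\be
\Prob\big[L(t)-\ell(t)\le z,\ X>z'\big]\to0\qquad\text{for all }z<z'.
\ee
Together with Eq.~\eqref{upper_inf}, this proves that $L(t)-\ell(t)\to X$ in probability.

\emph{The case $\lambda<\infty$.} Take $\ep<1/4$. Now $\Theta$ is bounded. The lags of the children of a founder have intensity $\lambda\,dy$, so $\E Z(M)=e^{\lambda M}$ is finite.

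Under \eqref{quota}, the first founder $f$ on the line with lag greater than $y-M$ is born before time $\ep t$. Suppose that the line spends less than $t'=(1-3\ep)t$ in each cluster. Then it contains a founder born between $\ep t$ and $(1-2\ep)t$ after $f$, with additional lag at most $M$. That founder has a descendant alive a time $\ep t$ later, again with additional lag at most $M$. For a given $f$, this has probability at most
\be
\E\big[\#\{f':\ Y_{f'}\le M,\ T_{f'}\ge\ep t\}\big]\;Q(\ep t,M)=o(\eta_t),
\ee
by dominated convergence and Eq.~\eqref{local}. By Eqs.~\eqref{union}, \eqref{unif} and \eqref{shift}, the probability that it happens for some founder with lag at most $y$ tends to zero.

The line therefore spends at least $t'$ in one cluster. Since $t'>\ep t$, this cluster was founded at a lag greater than $y-M$, and so $L_M(t')\le y$. We have shown that
\be
\Prob[L_M(t)\le y]\le\Prob[L(t)\le y]\le\Prob[L_M(t')\le y]+\omega_M+o(1).
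\ee
By Eq.~\eqref{shift}, $\ell(t)-\ell(t')$ tends to a constant of order $\ep$. We use Eq.~\eqref{GM} and let $t\to\infty$, then $M\to\infty$, then $\ep\to0$. This completes the proof of Eq.~\eqref{main}.

Finally, $q^\eta$ is the distribution function of $Y_{(n)}$ when $n$ is an independent geometric variable of mean $1/\eta$. By Eq.~\eqref{X}, $q^\eta(\Lambda(\eta)+z)$ converges, at continuity points, to $(1-\delta)\Prob[X+\lambda^{-1}\ln E\le z]$, where $E$ is an independent standard exponential variable. This is a translate of $F(z)$, so Eq.~\eqref{tail} follows from Eq.~\eqref{flow}.

\section{Conclusion}\label{sec_con}

We have determined which features of the one-dimensional front of Ref.~\cite{LM} extend to other velocity distributions. In the persistent phase the finite edge exists in every dimension, and it is lost only when nearly maximal speeds are exponentially rare. For $d\ge2$ the front is continuous at this edge. At the transition the edge exists only for $d\le2$. In three dimensions the lag grows like $\ln\ln t$ and its fluctuations freeze. In higher dimensions it grows like $\ln t$, with Gumbel fluctuations produced by a single long-lived cluster.

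Some questions remain open. We have no closed form for the law of the shift $X$, and Eq.~\eqref{growth} gives only the order of growth of the lag. In the intermittent phase we have shown only that the lag grows linearly. It would also be interesting to study the largest distance from the origin, for which the colony may select its best direction.

\appendix

\section{Evolution of a cluster}\label{app}

The size of a cluster is a linear birth and death process with birth rate $p$ and death rate $\gamma+\delta$. Its evolution, including the birth times of its children, is independent of its deficit. The following facts are standard \cite{Harris,AN}.

The mean size at age $s$ is $e^{-\mu s}$, so children are born with mean intensity $r_ae^{-\mu s}ds$.

If $\mu=0$, the lifetime exceeds $s$ with probability $1/(1+ps)$. Each cluster then has finitely many children, and the tree of founders is infinite exactly when the colony survives. On that event the sizes of its generations tend to infinity.

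If $\mu=-r<0$, the cluster lives forever with probability $r/p$, and its size divided by $e^{rs}$ then has a positive limit. Its children arrive at a rate $r_a$ times its size. By the law of large numbers for counting processes, their number at age $s$ is then $e^{rs+O(1)}$. Hence a cluster is good, in the sense of Sec.~\ref{sec_per}, with positive probability when $s_0$ is large.

\end{document}
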